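# A Short Proof for Quantum Private Information Retrieval from Coded and Colluding Servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Private information retrieval (PIR) lets a user read a file from a set of servers while hiding which file is read. In quantum PIR (QPIR) the servers share entanglement and answer with qubits. Allaix, Holzbaur, Pllaha and Hollanti showed that storage coded with any $[n,k]$ maximum distance separable (MDS) code admits symmetric QPIR against $t=n-k$ colluding servers, at rate $2/n$ for even $n$ and $2/(n+1)$ for odd $n$. We give a short, self-contained proof. Each server applies a fixed relabelling to the Bell pair halves it holds, and then one shift and one sign change. A single partial trace gives the user's state in closed form, and both correctness and server privacy are read off from it. The argument gives rate $2/n$ for both parities and uses about two thirds of the original entanglement for large $n$.

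## I. Introduction

The PIR problem goes back to Chor *et al.* [1]. A user wants one of several stored files, and the servers must not find out which. The scheme is *symmetric* if the other files also stay hidden from the user. In a distributed storage system the files are often MDS coded, and some servers may *collude* by pooling what they see. Classical schemes for this setting appear in [2], [3]. With $n=k+t$ servers, of which any $t$ may collude, their rate is $1/n$.

Song and Hayashi [4] showed that quantum answers essentially double this rate for replicated storage. Allaix *et al.* [5, Theorem 1] extended this to every MDS code over $\mathbb F_{4^L}$, where $L=\lceil\log_4 n\rceil$. They obtained a symmetric scheme of rate

$$
R=\begin{cases}\dfrac{2}{k+t}, & k+t\text{ even},\\[2mm] \dfrac{2}{k+t+1}, & k+t\text{ odd}.\end{cases}\tag{1}
$$

Their servers teleport a qubit along a chain and send the teleportation corrections through a second protocol, the two-sum transmission. The analysis of the quantum state is taken from [4].

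Two other routes have appeared since. The first uses the stabilizer formalism [6]–[8]. Combined with weakly self-dual codes, it gives rate $\min\{1,2(n-k-t+1)/n\}$ for generalized Reed–Solomon (GRS) storage [7].

The second is private summation, which can replace the quantum part of [5]. Kawachi and Nishimura [9] compute a sum privately from a GHZ state and shared random masks. Lu, Yao and Jafar [10] pair the parties, run the two-sum protocol on masked inputs, and add a three-party construction when $n$ is odd; see also [11]. Pairing was already proposed as future work in [5]. Table I compares these routes.

**Table I.** Routes to (1) for $n=k+t$ servers and files of $2\ell\ge4$ bits. All have rate $2/n$ for even $n$.

| Ref. | Tools | Shared resources | Odd $n$ |
|---|---|---|---|
| [4], [5] | teleportation, two-sum | $\ell\lfloor 3(n-1)/2\rfloor$ Bell pairs | extra qubits, $2/(n+1)$ |
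| [7] (GRS codes) | stabilizers, weakly self-dual codes | multipartite state | $2/n$ |
| [9] | GHZ encoding, masking | GHZ states, random bits | dummy party, $2/(n+1)$ |
| [10], [11] | two-sum, pairing, masking | Bell pairs, random bits | separate construction, $2/n$ |
| here | one partial trace | $\ell(n-1)$ Bell pairs | same scheme, $2/n$ |

### A. Contributions

We prove (1) in the model of [5], where neighbouring servers share Bell pairs and nothing else. The argument is contained in Section IV and uses no earlier protocol.

Each inner server turns the two registers it holds into two linear combinations, and withholds one of them from the user. Withholding destroys all coherence except along a single direction $\lambda$. The surviving coherence carries half of the file as a phase, and the sum of the transmitted coordinates carries the other half. Everything else becomes uniformly random. So the step that creates the useful entanglement also provides server privacy. No teleportation, two-sum protocol, masking layer, stabilizer theory or distinction by parity is needed.

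Several ingredients are known. The queries are those of [2], [5], normalized so that the answers add up to the file itself. The shift-and-sign encoding is a weighted form of the one in [9]. Using a maximally mixed code state for server privacy is an idea of [6]. The rate $2/n$ for odd $n$ is in [7] for GRS codes and can be deduced from [10] in general. What we believe to be new is the preparation step and the short proof it allows.

## II. Basics on PIR and Quantum Computation

### A. Notation and distributed storage

Write $[n]=\{1,\dots,n\}$ and let $q=4^L$ for any $L\ge1$. There are $m$ files $x^1,\dots,x^m\in\mathbb F_q^{\beta\times k}$, each of $2\ell$ bits, where $\ell=Lk\beta$. Let $G\in\mathbb F_q^{k\times n}$ generate an MDS code, which means that any $k$ columns of $G$ form an invertible matrix. For every $i$, server $s$ stores the $s$-th column $y^i_s$ of $y^i=x^iG$.

Let $\mathbb E$ be the field with $d=2^\ell$ elements, and fix an $\mathbb F_2$-linear bijection

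$$\varphi:\mathbb F_q^{\beta\times k}\to\mathbb E^2 .$$

Identify $\mathbb E$ with $\mathbb F_2^\ell$ through a basis. Let $\chi(u)=1$ if the first bit of $u\in\mathbb E$ is $0$, and $\chi(u)=-1$ otherwise. Then

$$
\chi(u+u')=\chi(u)\chi(u'),\qquad \sum_{c\in\mathbb E}\chi(cu)=0\quad\text{for }u\ne0, \tag{2}
$$

the latter because $cu$ runs through $\mathbb E$. For $A\in\mathbb E$ put $V_A=\{v\in\mathbb E^n: v_1+\dots+v_n=A\}$.

### B. Quantum computation

A *register* consists of $\ell$ qubits and has the orthonormal basis $\{|u\rangle:u\in\mathbb E\}$. Sharing $\ell$ Bell pairs is the same as sharing two registers in the state $d^{-1/2}\sum_{u}|u\rangle|u\rangle$. We use two textbook facts [12].

- **(Q1)** If a two-part system is in the state $\sum_z\gamma_z|f(z)\rangle|g(z)\rangle$, where $f(z)$ and $g(z)$ label basis vectors, then the first part has the density matrix (partial trace)
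$$\sum_{z,z':\,g(z')=g(z)}\gamma_{z'}\overline{\gamma_z}\,|f(z')\rangle\langle f(z)|.$$
Without communication, operations on one part of a system do not change the density matrix of the other.
- **(Q2)** Density matrices with $\operatorname{Tr}(\sigma\sigma')=0$ have orthogonal ranges. A family with pairwise orthogonal ranges is distinguished without error by projecting onto these ranges.

### C. Private information retrieval

A user who wants $x^K$ sends each server a classical query and receives qubits in return. Servers $s$ and $s+1$ share Bell pairs beforehand. The servers exchange no messages, have no common randomness, and are not entangled with the user. As in [5], all parties follow the protocol.

**Definition 1 (Correctness).** A scheme is *correct* if the user outputs $x^K$ with probability $1$.

**Definition 2 (Privacy with $t$-collusion).** *User privacy* holds if the joint classical and quantum view of any $t$ servers does not depend on $K$. *Server privacy* holds if, for each $K$, the user's view depends on the files only through $x^K$. A scheme with both properties is *symmetric*.

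**Definition 3 (Rate).** The *rate* is the number of bits in a file divided by the number of qubits downloaded.

## III. A $[3,2]$-Coded Example with No Collusion

This example is only for intuition. Take $\beta=1$ and $\mathbb F_q=\mathbb E=\{0,1,\alpha,\alpha^2\}$ with $\alpha^2=\alpha+1$. The servers store $x^i_1$, $x^i_2$ and $x^i_1+x^i_2$.

For each $i$ the user draws a uniform $Z^i\in\mathbb F_4^2$ and sends

$$Q^i_1=Z^i+\delta_{iK}(1,0),\qquad Q^i_2=Z^i+\delta_{iK}(0,1),\qquad Q^i_3=Z^i,$$

where $\delta$ is the Kronecker delta. Server $s$ computes $(a_s,b_s)=\sum_i y^i_sQ^i_s$. These three pairs add up to $(x^K_1,x^K_2)$.

The servers start from $\frac14\sum_{z_1,z_2}|z_1\rangle\,|z_1,z_2\rangle\,|z_2\rangle$. Server 2 relabels its part as $|z_1+z_2,\ \alpha z_1+z_2\rangle$ and withholds the second register. For the user, this is the same as if that register had been measured with an unknown, uniform outcome $e$. The other three registers are then in the state

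$$\tfrac12\sum_{c}\big|(0,e,e)+c\lambda\big\rangle,\qquad \lambda=(1,\alpha^2,\alpha).$$

Server $s$ applies $|u\rangle\mapsto\chi(b_su/\lambda_s)|u+a_s\rangle$ and sends its register. The user relabels $|v\rangle\mapsto|v_1,\ v_2+\alpha^2v_1,\ v_1+v_2+v_3\rangle$ and obtains, up to sign,

$$\Big(\tfrac12\sum_u\chi(ux^K_2)|u\rangle\Big)\otimes|e+a_2+\alpha^2a_1\rangle\otimes|x^K_1\rangle .$$

By (2) the four possible states of the first register are orthogonal, so it reveals $x^K_2$. The last register holds $x^K_1$, and the middle one is uniformly random. This takes 6 downloaded qubits and 4 Bell pairs, where the same example in [5] takes 8 and 6.

## IV. $[n,k]$-MDS Coded QPIR with $t$-Collusion

Any $k+t$ coordinates of a longer MDS code again form an MDS code, so we use only $n=k+t$ servers. We assume $n\ge2$, since for $n=1$ no user privacy is required and the server simply sends the file. We also assume $\ell\ge2$. This covers the large-file regime in which (1) is derived, and two-bit files are treated in Remark 2.

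### A. The scheme

The linear map

$$D(z_1,\dots,z_{n-1})=(z_1,\ z_1+z_2,\ \dots,\ z_{n-2}+z_{n-1},\ z_{n-1})$$

is a bijection from $\mathbb E^{n-1}$ onto $V_0$, inverted by taking partial sums. Fix $\theta\in\mathbb E\setminus\{0,1\}$ and set

$$w=(1,\theta,\dots,\theta^{n-2}),\qquad \lambda=D(w).$$

Each $\lambda_s$ has the form $\theta^j$ or $\theta^j(1+\theta)$, so it is nonzero.

**Preparation Step.** For $s\in[n-1]$, servers $s$ and $s+1$ share $d^{-1/2}\sum_{z_s}|z_s\rangle|z_s\rangle$. Each server $s$ with $1<s<n$ applies

$$|z_{s-1}\rangle|z_s\rangle\mapsto|z_{s-1}+z_s\rangle\,|\theta z_{s-1}+z_s\rangle ,$$

which permutes the basis because $\theta\neq1$. It withholds the second register and never uses it again. Every server now has one *active* register.

The file $x^K$ is retrieved as follows.

1. Independently for each $i\in[m]$, the user draws a uniformly random solution $Q^i\in\mathbb F_q^{n\times k}$ of
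$$GQ^i=\delta_{iK}I_k, \tag{3}$$
and sends its $s$-th row $Q^i_s$ to server $s$.
2. Server $s$ computes $H_s=\sum_i y^i_sQ^i_s\in\mathbb F_q^{\beta\times k}$ and $(a_s,b_s)=\varphi(H_s)$.
3. Server $s$ applies the unitary
$$|u\rangle\mapsto\chi(b_su/\lambda_s)\,|u+a_s\rangle \tag{4}$$
to its active register and sends that register to the user.
4. The user performs the measurement given in the proof of Lemma 2.

### B. Properties of the scheme

**Lemma 1.** *Let $(A,B)=\varphi(x^K)$. For every value of the queries, the user receives the state*

$$
\sigma_{A,B}=d^{1-n}\sum_{v\in V_A}\ \sum_{c\in\mathbb E}\chi(cB)\,|v+c\lambda\rangle\langle v| . \tag{5}
$$

*Proof.* By (3), $\sum_sH_s=\sum_i x^iGQ^i=x^K$. Hence $\sum_sa_s=A$ and $\sum_sb_s=B$.

After the preparation, the active and withheld registers are jointly in the state

$$d^{(1-n)/2}\sum_{z\in\mathbb E^{n-1}}|D(z)\rangle|g(z)\rangle,\qquad g(z)=(\theta z_{s-1}+z_s)_{1<s<n}.$$

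The kernel of $g$ consists of the multiples of $w$, so $g(z')=g(z)$ exactly when $z'=z+cw$ for some $c\in\mathbb E$. By (Q1), with $v=D(z)$, the active registers are in the state

$$
d^{1-n}\sum_{v\in V_0}\ \sum_{c\in\mathbb E}|v+c\lambda\rangle\langle v| . \tag{6}
$$

Put $a=(a_1,\dots,a_n)$. The unitaries (4) turn $|v+c\lambda\rangle\langle v|$ into $|v+a+c\lambda\rangle\langle v+a|$ times the sign

$$\prod_{s}\chi\big(b_s(v_s+c\lambda_s)/\lambda_s\big)\,\chi\big(b_sv_s/\lambda_s\big)=\prod_s\chi(cb_s)=\chi(cB).$$

As $v$ runs through $V_0$, the vector $v+a$ runs through $V_A$. ∎

**Lemma 2.** *The scheme is correct.*

*Proof.* The matrices (5) are real and symmetric, so $\operatorname{Tr}(\sigma_{A,B}\,\sigma_{A',B'})$ is the sum of the products of corresponding entries. If $A\ne A'$, it vanishes because the nonzero columns are indexed by the disjoint sets $V_A$ and $V_{A'}$. If $A=A'$ and $B\neq B'$, it equals $d^{1-n}\sum_c\chi(c(B+B'))$, which is $0$ by (2). By (Q2), projecting onto the ranges of these matrices gives $(A,B)$ with certainty. The user outputs $\varphi^{-1}(A,B)=x^K$. ∎

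**Remark 1.** The state (6) is the maximally mixed state of a distance-two quantum code, and its qubit analogue is the generalized Smolin state [13]. The preparation resembles the usual fusion of Bell pairs into a GHZ state. There the fusion outcomes are announced and corrected. Here they stay unknown, and they do the work of the random masks in [9], [10].

**Lemma 3.** *The scheme is symmetric, with user privacy against any $t$ colluding servers.*

*Proof.* The queries are independent of the files, and by Lemma 1 the received state is a function of $x^K$ alone. This is server privacy.

Let $T$ be a set of $t=n-k$ servers. The $k$ columns of $G$ outside $T$ form an invertible matrix, so each choice of the rows $(Q^i_s)_{s\in T}$ extends to exactly one solution of (3). The queries sent to $T$ are therefore jointly uniform, whatever $K$ is. The registers of $T$ are prepared independently of $K$ and of the queries, and by (Q1) the other parties do not affect their state. The view of $T$ is thus determined by its own queries and stored data, and it does not depend on $K$. ∎

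**Theorem 1.** *For every MDS code over $\mathbb F_{4^L}$ of dimension $k$ and length at least $k+t$, the scheme of Section IV-A is correct, is symmetric under $t$-collusion, and has rate*

$$R=\frac{2}{k+t}.$$

*In particular, it attains (1) for even $k+t$ and exceeds it for odd $k+t$.*

*Proof.* Lemmas 2 and 3 give correctness and privacy. The file has $2\ell$ bits, and each of the $k+t$ servers sends $\ell$ qubits. ∎

The upload is $kmn$ field symbols, as in [5], and does not grow with $\beta$. The scheme consumes $\ell(n-1)$ Bell pairs.

**Remark 2 (Two-bit files).** The parameters of [5] formally allow $\ell=1$. Then $L=k=\beta=1$ and $n\le4$. For $n=2$ no $\theta$ is needed, and the scheme works unchanged with $\lambda=(1,1)$.

For $n=4$ we reach (6) by pairing, as in [10]. The pairs of servers $\{1,2\}$ and $\{3,4\}$ each run the two-server preparation. Servers 2 and 3 measure two further Bell pairs in the computational basis, obtain a common uniform $(a,b)\in\mathbb F_2^2$, and both apply (4) with it. By the computation in Lemma 1, the result is $\frac14\sum_{a,b}\sigma_{a,b}\otimes\sigma_{a,b}$. Summing over $b$ keeps the terms with the same $c$ in both factors, and summing over $a$ lets $v$ range over $V_0\subset\mathbb F_2^4$. This is (6) with $\lambda=(1,1,1,1)$, and the proofs continue as before.

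For $n=3$, server 3 also acts as a fourth server with $H_4=0$. The rates for $n=2,3,4$ are $1,\frac12,\frac12$, so (1) holds in these cases too.

## V. QPIR from Locally Repairable Codes

In [5, Section VI] the MDS scheme is applied to optimal locally repairable codes with $(r,\rho)$-locality and $r\mid k$. That application carries over. The hypothesis below is the property of those codes used there.

**Corollary 1.** *Suppose a linear storage code of dimension $k$ has $k/r$ disjoint groups of coordinates that together determine the codeword, and that each group carries an $[r+\rho-1,r]$-MDS code. If $1\le t<\rho$ and $Lr\beta\ge2$, then symmetric QPIR is possible at rate $2/(r+t)$, with up to $t$ colluding servers in every group.*

*Proof.* The columns of $G$ in group $j$ factor as $M_jG_j$, where $G_j$ generates the local code and $M_j\in\mathbb F_q^{k\times r}$. The group is therefore an MDS storage system for the files $x^iM_j$. Apply Theorem 1 independently in each group. The user learns exactly the matrices $x^KM_j$, which determine $x^K$. User privacy holds because it holds in each of the independent runs. The download is $\frac kr(r+t)Lr\beta=(r+t)\ell$ qubits. ∎

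## VI. Conclusions and Future Work

The rate theorem of [5] follows from the matrix equation (3) and the partial trace (6). The resulting scheme treats even and odd $n$ alike and requires no measurement by the servers. We have not determined whether fewer than $\ell(n-1)$ Bell pairs can give the same rate. It would also be interesting to reach the rates of [7] for $n>k+t$ with an equally direct preparation.

## References

[1] B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan, "Private information retrieval," in *Proc. IEEE FOCS*, 1995.

[2] R. Tajeddine, O. W. Gnilke, and S. El Rouayheb, "Private information retrieval from MDS coded data in distributed storage systems," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[3] R. Freij-Hollanti, O. W. Gnilke, C. Hollanti, and D. A. Karpuk, "Private information retrieval from coded databases with colluding servers," *SIAM J. Appl. Algebra Geom.*, vol. 1, 2017.

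[4] S. Song and M. Hayashi, "Capacity of quantum symmetric private information retrieval with collusion of all but one of servers," arXiv:1903.12556.

[5] M. Allaix, L. Holzbaur, T. Pllaha, and C. Hollanti, "Quantum private information retrieval from coded and colluding servers," *IEEE J. Sel. Areas Inf. Theory*, vol. 1, 2020. arXiv:2001.05883.

[6] S. Song and M. Hayashi, "Capacity of quantum private information retrieval with colluding servers," *IEEE Trans. Inf. Theory*, vol. 67, 2021.

[7] M. Allaix, S. Song, L. Holzbaur, T. Pllaha, M. Hayashi, and C. Hollanti, "On the capacity of quantum private information retrieval from MDS-coded and colluding servers," *IEEE J. Sel. Areas Commun.*, vol. 40, no. 3, 2022. arXiv:2106.14719.

[8] M. Allaix, Y. Lu, Y. Yao, T. Pllaha, C. Hollanti, and S. Jafar, "$N$-sum box: An abstraction for linear computation over many-to-one quantum networks," arXiv:2304.07561.

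[9] A. Kawachi and H. Nishimura, "Communication complexity of private simultaneous quantum messages protocols," in *Proc. ITC*, 2021. arXiv:2105.07120.

[10] Y. Lu, Y. Yao, and S. A. Jafar, "On the capacity of secure $K$-user product computation over a quantum MAC," arXiv:2305.20073.

[11] H. Nishimura, "Concrete functions in private simultaneous quantum messages: Quantum advantages and structural limitations," arXiv:2610.23090.

[12] M. A. Nielsen and I. L. Chuang, *Quantum Computation and Quantum Information*. Cambridge University Press, 2000.

[13] R. Augusiak and P. Horodecki, "Generalised Smolin states and their properties," arXiv:quant-ph/0411142.
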